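\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{state}{Main Theorem}
\newtheorem*{stateCor}{Corollary}
\theoremstyle{remark}
\newtheorem{introRem}{Remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\chr}{char}
\def\D{\Delta}
\def\N{\mathbb{N}}
\def\B{\mathfrak{B}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\YD{\mathcal{YD}}

\begin{document}
\title[]{A Poincar\'e-Birkhoff-Witt theorem for Hopf algebras with non-central coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over an algebraically closed field every pointed Hopf algebra with nilpotent group of group-like elements has a PBW basis over its coradical. The same holds for residually nilpotent groups, for finite $p$-by-nilpotent groups in characteristic $0$ or $p$, and for coradicals that reduce to such a group algebra modulo a central Hopf subalgebra.
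\end{abstract}
\maketitle

\section*{Introduction}

Ion \cite{ion} proved that, in characteristic zero, a Hopf algebra whose coradical is a central Hopf subalgebra has a Poincar\'e-Birkhoff-Witt basis over that subalgebra. For a non-central coradical, the general existence theorems known to us require a braiding that can be put in triangular form. In this paper we construct PBW bases for large classes of Hopf algebras whose braiding has no such form.

Let $B$ be a subalgebra of an algebra $A$. Given elements $x_\lambda\in A$ indexed by a totally ordered set, and \emph{heights} $h_\lambda\in\{2,3,\dots,\infty\}$, consider the monomials
\[
x_{\lambda_1}^{k_1}\cdots x_{\lambda_r}^{k_r},\qquad r\geq 0,\quad \lambda_1<\dots<\lambda_r,\quad 0<k_i<h_{\lambda_i}.
\]
As in \cite{zhou}, they form a \emph{PBW basis of $A$ over $B$} if they are a basis of $A$ both as a left and as a right $B$-module. Let $H$ be a Hopf algebra with coradical filtration $H_0\subseteq H_1\subseteq\cdots$. A PBW basis of $H$ over $H_0$ is \emph{compatible} if the $x_\lambda$ can be given positive degrees so that the monomials of degree at most $n$ are a basis of $H_n$, for all $n$.

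A group has \emph{weight one} if it is generated by one of its conjugacy classes. We write $O_p(N)$ for the largest normal $p$-subgroup of a finite group $N$. Fix a field $k$ and consider two conditions on a group $G$.
\begin{enumerate}
\item[(A)] Every finitely generated subgroup of weight one is cyclic.
\item[(B)] $G$ is finite, and for every subgroup $N$ of weight one there is a prime $p$ with $\chr k\in\{0,p\}$ such that either $N/O_p(N)$ is cyclic, or $p=2$ and $N/O_2(N)\simeq S_3$.
\end{enumerate}

\begin{state}
Let $k$ be algebraically closed and let $H$ be a Hopf $k$-algebra whose coradical $H_0$ is a Hopf subalgebra. Suppose that $H_0$ has a Hopf subalgebra $Z$, central in $H$, such that $H_0/Z^+H_0$ is the group algebra of a group $G$ satisfying {\rm(A)} or {\rm(B)}. Then $H$ has a compatible PBW basis over $H_0$.
\end{state}

\begin{stateCor}
A pointed Hopf algebra $H$ over an algebraically closed field $k$, with group of group-like elements $G$, has a compatible PBW basis over $kG$ in each of the following cases.
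\begin{enumerate}
\item Every finitely generated subgroup of $G$ is residually nilpotent; for instance, $G$ is abelian, nilpotent or free.
\item $G$ is finite and has a normal $p$-subgroup with nilpotent quotient, and $\chr k\in\{0,p\}$.
\item $H$ is finite dimensional, $G$ is solvable, and $\chr k=0$.
\item $H$ has finite Gelfand-Kirillov dimension and $G$ is torsion-free (as it is when $H$ is a domain).
\end{enumerate}
\end{stateCor}

The proof factors the diagram of $H$ into braided bialgebras, each of which is either elementary or starts in a higher degree, and then repeats the process. Condition (B) is reduced to condition (A), apart from one algebra of dimension $12$, by passing to characteristic $p$. We first discuss how the statement relates to earlier work and where it stops.

\begin{introRem}
The setting of \cite{ion} is $Z=H_0$, $G=1$, $\chr k=0$. There our proof works over any field, all heights are infinite, and the generators may be well-ordered, so the theorem of \cite{ion} is recovered in full; see Remark \ref{heights}. In general finite heights are unavoidable, as Sweedler's four dimensional algebra shows. An extension of \cite{ion} in which the braiding of the diagram stays symmetric is given in \cite{ion2}.
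\end{introRem}

\begin{introRem}
The closest earlier result is due to Zhou \cite[Theorem A]{zhou}, who extended the theorems of Kharchenko \cite{khar} and Ufer \cite{ufer}. It covers pointed $H$ with $G$ \emph{abelian}, provided that $G$ acts \emph{locally finitely} on $H$ (over an arbitrary field, provided that $H$ is generated over $kG$ by eigenvectors of $G$). We remove local finiteness and allow non-abelian groups. Zhou also treats coideal subalgebras and arbitrary reorderings of the generators, which we do not.

Over non-abelian groups, PBW bases are known for particular finite dimensional Nichols algebras; see \cite{ALS}. The Hilbert series of the known finite dimensional examples were observed to be products of factors $1+t^d+\dots+t^{(h-1)d}$ \cite{GHV,LL}. Under (B), Theorem \ref{thmB} gives such a product, with $h=\infty$ and infinitely many factors allowed, for the Nichols algebra of every finite dimensional Yetter-Drinfel'd module.
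\end{introRem}

\begin{introRem}
Some hypothesis on $H_0$ is necessary, as examples going back to Gurevich \cite{gurevich} show. Let $\chr k=0$ and $m\geq3$. By \cite{bichon} there is a cosemisimple Hopf algebra $K$ whose comodule category is tensor equivalent to that of $\O(SL_2)$, the standard comodule corresponding to one of dimension $m$. Transport the exterior algebra of the standard comodule along the equivalence and bosonize. The result has coradical $K$, and the nonzero quotients $H_n/H_{n-1}$ have ranks $1,m,1$. A compatible PBW basis would have $m$ generators of degree one, hence at least $\binom m2>1$ monomials of degree two.

For pointed $H$, under (A), our generators are homogeneous for the $G$-grading of the diagram. This refinement already fails for $S_3$ (Remark \ref{S3}). We have not been able to decide whether \emph{every} pointed Hopf algebra has a compatible PBW basis. For finite groups, Proposition \ref{simple} reduces the question to Nichols algebras of simple modules. In characteristic zero the smallest group not covered by (B) is the dihedral group of order $30$.
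\end{introRem}

\begin{introRem}
Several of our tools have precedents. Gra\~na and Heckenberger \cite{GH} factor graded Hopf algebras into subquotients indexed by Lyndon words. Proposition \ref{slope} is a braided form of the Harder-Narasimhan factorization of bialgebras described by Baumann \cite[\S2]{baumann}, and related subquotients occur in \cite{AAH}. Lemma \ref{metric} is a compactness argument in the style of Mal'cev's local theorems. Reduction modulo $p$, followed by the filtration used in Proposition \ref{modp}, was introduced by Heckenberger, Meir and Vendramin \cite{HMV} and developed in \cite{AHV} in order to classify finite dimensional Nichols algebras. That classification is used only for part (3) of the Corollary. The growth estimate in part (4) is due to Andruskiewitsch \cite{andrus}.
\end{introRem}

\section{Preliminaries}

\subsection{} The field $k$ is algebraically closed. This section collects known results; a general reference is \cite{HS}.

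A graded algebra $A=\oplus_{n\geq0}A(n)$ is always assumed to have $A(0)=k$. Its \emph{initial degree} $d(A)$ is the least $n>0$ with $A(n)\neq0$, and $d(k)=\infty$. A PBW basis of a graded algebra always means a PBW basis over $k$ with homogeneous generators of positive degree.

An algebra generated by one homogeneous element clearly has a PBW basis. So does a free algebra, with all heights infinite, because every word is uniquely a non-increasing product of Lyndon words \cite[Theorem 5.1.5]{lothaire}.

\subsection{} For a group $G$, let $\YD_G$ be the category of Yetter-Drinfel'd modules over $kG$. Its objects are $G$-modules $V=\oplus_{g\in G}V_g$ with $gV_h=V_{ghg^{-1}}$, and the braiding is $c(v\otimes w)=gw\otimes v$ for $v\in V_g$. The support of $V$ is $\{g\mid V_g\neq0\}$.

A \emph{$G$-bialgebra} is a graded bialgebra $R$ in $\YD_G$ with $R(0)=k$. The elements of $R(d(R))$ are primitive. If the support of $R$ lies in a subgroup $N$, then $R$ is also an $N$-bialgebra.

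The Nichols algebra $\B(V)$ is the $G$-bialgebra generated by $V$ whose space of primitive elements is $V$; we allow $V$ to be placed in any positive degree. It depends only on $V$ and its braiding. If $V=\oplus_iV_i$ in $\YD_G$, then $\B(V)$ is multigraded by the number of factors from each $V_i$, and $V_i$ generates $\B(V_i)$.

If a $G$-bialgebra $R$ is generated by $V=R(d)$, then multiplication followed by iterated comultiplication, $V^{\otimes n}\to R(nd)\to V^{\otimes n}$, is the quantum symmetrizer $\sum_{\sigma\in S_n}c_\sigma$. Here $c_\sigma$ is the product of braidings along a reduced word for $\sigma$.

\subsection{}\label{radford} Let $E$ be a bialgebra with a bialgebra projection $\pi$ onto a Hopf subalgebra $L$ with bijective antipode. By \cite{radford}, the algebra
\[
R=\{x\in E\mid(\id\otimes\pi)\D(x)=x\otimes1\}
\]
is a bialgebra in the category of Yetter-Drinfel'd modules over $L$, for the adjoint action. The multiplication maps $R\otimes L\to E$ and $L\otimes R\to E$ are bijective, and
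\begin{equation}\label{coprod}
\D_E(x)=\sum x^{(1)}(x^{(2)})_{(-1)}\otimes(x^{(2)})_{(0)}\qquad\text{if }\ \D_R(x)=\sum x^{(1)}\otimes x^{(2)}.
\end{equation}
Conversely, each bialgebra $R$ in that category arises in this way from its bosonization $E=R\#L$.

If $H_0$ is a Hopf subalgebra of $H$, this applies to $E=\gr H$ and $L=H_0$, and $R$ is called the \emph{diagram} of $H$. It is graded, and $R(n)$ embeds in $R(1)^{\otimes n}$ by iterated comultiplication. A PBW basis of $R$ is a basis of $\gr H$ as a left and right $H_0$-module. Lifting its generators to $H$ therefore gives a compatible PBW basis of $H$ over $H_0$.

\subsection{}\label{FK} Let $V\in\YD_{S_3}$ have a basis $e_a\in V_a$ indexed by the transpositions, with $ge_a=\operatorname{sgn}(g)e_{gag^{-1}}$. Call the three basis vectors $x,y,z$. In every characteristic, $\B(V)$ is the Fomin-Kirillov algebra of dimension $12$ (see \cite{GHV}), with relations
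\[
x^2=y^2=z^2=0,\qquad xy+yz+zx=0,\qquad yx+zy+xz=0.
\]
The products $u$ and $uz$, for $u\in\{1,x,y,xy,yx,xyx\}$, form a basis. It follows at once that $x^i(x+y)^jz^l$, with $i,l<2$ and $j<3$, is a PBW basis.

\subsection{} We need the following consequence of the list in \cite[Theorem 1.2]{AHV}.

\begin{Thm}\label{class}
Let $\chr k=0$ and let $N$ be a finite solvable group that is not nilpotent. Suppose that the support $X$ of $V\in\YD_N$ is a conjugacy class generating $N$ and that $\dim\B(V)<\infty$. Then the quotient of $N$ by its center is one of the following.
\begin{enumerate}
\item[(a)] A group $\mathbb F_q\rtimes C$ with $q\in\{3,4,5,7\}$ and $C$ cyclic.
\item[(b)] The group $S_4$. In this case $V$ has a basis $(e_a)_{a\in X}$ with $ae_b=\pm e_{aba^{-1}}$ for $a,b\in X$.
\end{enumerate}
\end{Thm}

\section{The main result}

\subsection{} We begin with a device for assembling a PBW basis in infinitely many steps. A \emph{system} in a graded algebra $A$ is a totally ordered family of homogeneous elements with prescribed positive degrees and heights. It is \emph{$n$-complete} if its monomials of degree at most $n$ form a basis of $A(0)\oplus\dots\oplus A(n)$.

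A \emph{splitting} of $A$ is a totally ordered family of graded algebras $A_j$, with degree preserving linear maps $A_j\to A$, that has the following property. For every $n$ and every choice of $n$-complete systems in the $A_j$, their images, concatenated in the order of the indices $j$, form an $n$-complete system in $A$. Replacing members of a splitting by splittings of those members gives another splitting.

The basic example is a \emph{factorization}. This is a totally ordered family of graded subalgebras $A_j$ for which ordered multiplication $\bigotimes_jA_j\to A$ is bijective. Infinite tensor products are restricted: almost all factors of a tensor equal $1$.

\begin{Lm}\label{limit}
Let $\C$ be a class of graded algebras. Suppose that every $A\neq k$ in $\C$ has a splitting each of whose members either
\begin{enumerate}
\item[(i)] has a PBW basis and initial degree at least $d(A)$, or
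\item[(ii)] belongs to $\C$ and has initial degree greater than $d(A)$.
\end{enumerate}
Then every algebra in $\C$ has a PBW basis.
\end{Lm}

\begin{proof}
Split $A$, then split each member that is not of type (i), and so on. This produces a rooted tree in which the children of each node are totally ordered and the leaves are of type (i). Choose a PBW basis for each leaf.

To a node $A'$ attach the system formed by the images in $A'$ of the generators of all leaves descending from it, ordered lexicographically along the tree. Its elements have degree at least $d(A')$. If $A'$ is not a leaf, its system is the concatenation of the images of the systems of its children.

Fix $n$. The system of $A'$ is $n$-complete if $A'$ is a leaf or if $d(A')>n$. By descending induction on $d(A')$, it is $n$-complete for every node. Thus the system of $A$ is $n$-complete for all $n$.
\end{proof}

\subsection{} Let $I$ be a totally ordered set. Let $\N^{(I)}\subset\mathbb Q^{(I)}$ consist of the finitely supported families, and let $e_i$ be the standard basis. We compare two vectors at the largest index at which they differ. This total order is compatible with addition, and it well-orders $\N^{(I)}$ if $I$ is well-ordered.

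Put $|\alpha|=\sum\alpha_i$. The \emph{slope} of a nonzero $\alpha\in\N^{(I)}$ is $s(\alpha)=\alpha/|\alpha|$. The slope of a sum lies between the slopes of the two summands, and strictly so if they differ.

An \emph{$I$-grading} of a $G$-bialgebra $R$ is a bialgebra grading $R=\oplus_{\alpha\in\N^{(I)}}R^\alpha$ in $\YD_G$ such that $R^\alpha\subseteq R(\sum\alpha_id_i)$ for some positive integers $d_i$. Write $\D^\beta:R^\alpha\to R^\beta\otimes R^{\alpha-\beta}$ for the components of $\D$. We call $\beta\neq0$ a \emph{left degree} of $x\in R^\alpha$ if $\D^\beta x\neq0$. Multiplicativity and coassociativity give the following facts.
\begin{enumerate}
\item[(L1)] A left degree of $xy$ has the form $\beta'+\beta''$, where $\beta'$ is zero or a left degree of $x$, and $\beta''$ is zero or a left degree of $y$.
\item[(L2)] Write $\D^\beta x=\sum y_t\otimes z_t$ with both families linearly independent. Every left degree of a $y_t$ is a left degree of $x$. If $\gamma$ is a left degree of a $z_t$, then $\beta+\gamma$ is a left degree of $x$.
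\end{enumerate}

For a slope $\mu$, let $K_\mu=K_\mu(R)$ be the span of $1$ and of the elements $x\in R^\alpha$ with $s(\alpha)=\mu$ all of whose left degrees have slope at least $\mu$. Note that $K_{e_i}=\oplus_nR^{ne_i}$. Note also that each homogeneous component of $K_\mu$ lies in a single $R^\alpha$.

\begin{Prop}\label{slope}
Each $K_\mu$ is a $G$-bialgebra, with comultiplication the sum of the $\D^\beta$ for $\beta=0$ or $s(\beta)=\mu$. The $K_\mu$, in order of increasing slope, form a factorization of $R$.
\end{Prop}

\begin{proof}
Since the $\D^\beta$ are morphisms in $\YD_G$, the space $K_\mu$ is a subobject of $R$. It is a subalgebra by (L1). By (L2) the proposed comultiplication takes values in $K_\mu\otimes K_\mu$, and it is then clearly coassociative and counital. It is multiplicative because a sum of vectors of slope at least $\mu$ has slope $\mu$ only if all the summands do.

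Let $R_{>\mu}$ be the span of $1$ and of the elements of the $R^\alpha$, $\alpha\neq0$, all of whose left degrees have slope greater than $\mu$. Fix $\alpha\neq0$. List the nonzero $\beta\in\N^{(I)}$ with $\alpha-\beta\in\N^{(I)}$ as $\beta_1,\dots,\beta_r$, by increasing slope and, for equal slopes, by decreasing $|\beta|$. Let $E_t\subseteq R^\alpha$ be the common kernel of $\D^{\beta_1},\dots,\D^{\beta_{t-1}}$. Then $E_1=R^\alpha$, and $E_{r+1}=0$ since $\D^\alpha$ is injective.

Put $\beta=\beta_t$ and $\mu=s(\beta)$. If $\gamma\neq0$ has slope at most $\mu$ and $\beta+\gamma$ is in the list, then $\beta+\gamma$ precedes $\beta$. Hence (L2) gives
\[
\D^\beta(E_t)\subseteq K_\mu^\beta\otimes R_{>\mu}^{\alpha-\beta}.
\]
Conversely, take $y\in K^\beta_\mu$ and $z\in R_{>\mu}^{\alpha-\beta}$. If $\beta'+\beta''$, as in (L1), has slope at most $\mu$, then $\beta''=0$, $s(\beta')=\mu$ and $|\beta'|\leq|\beta|$. So $yz\in E_t$ and $\D^\beta(yz)=y\otimes z$. Thus multiplication maps $K_\mu^\beta\otimes R_{>\mu}^{\alpha-\beta}$ isomorphically onto a complement of $E_{t+1}$ in $E_t$.

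It follows that multiplication gives an isomorphism
\[
\bigoplus_\beta K_{s(\beta)}^\beta\otimes R_{>s(\beta)}^{\alpha-\beta}\longrightarrow R^\alpha,
\]
under which the summands with $s(\beta)>\nu$ add up to $R^\alpha_{>\nu}$. Induction on $|\alpha|$ finishes the proof.
\end{proof}

\subsection{}\label{degen} We shall obtain $I$-gradings from filtrations. Suppose that a $G$-bialgebra $R$ has a bialgebra filtration by graded subobjects, which on each $R(n)$ is either finite, or increasing, exhaustive and well-ordered. Suppose that the successive quotients of the spaces $R(n)$ are the components of an $I$-grading of $\gr R$.

Then \emph{the algebras $K_\mu(\gr R)$ form a splitting of $R$}. Indeed, choose linear sections of the quotient maps that preserve the $G$-grading. A monomial in lifted generators lifts the corresponding monomial in $\gr R$. A basis of $(\gr R)(n)$ that is homogeneous for the $I$-grading lifts to a basis of $R(n)$. Now apply Proposition \ref{slope}.

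\begin{Lm}\label{nichols}
Let $R\neq k$ be a $G$-bialgebra, $d=d(R)$ and $V=R(d)$. Then $R$ has a splitting consisting of $\B(V)$ and of $G$-bialgebras of initial degree greater than $d$.
\end{Lm}

\begin{proof}
We apply \S\ref{degen} twice, with $I=\{1,2\}$. Each time, the $a$-th quotient of $R(ad+b)$ is placed in degree $(a,b)$.

First use the coradical filtration of $R$. Its term of index $\lfloor n/d\rfloor$ contains $R(n)$, so $b\geq0$. The space $V$ lies in degree $e_1$, so $K_\mu(\gr R)$ has initial degree greater than $d$ for $\mu\neq e_1$. The primitive elements of $\gr R$ all have $a=1$. Hence the primitive elements of the sub-bialgebra $R'=K_{e_1}(\gr R)$ are exactly $V$.

Next filter $R'$ by the powers of the ideal $J$ generated by $V$. This is a bialgebra filtration because $V$ is a subobject consisting of primitive elements. Since $J^a$ vanishes below degree $ad$, again $b\geq0$. Again the members with $\mu\neq e_1$ have initial degree greater than $d$. Since $J^a\cap R'(ad)=V^a$, the member $K_{e_1}(\gr R')$ is the sub-bialgebra of $R'$ generated by $V$. Its primitive elements are $V$, so it is $\B(V)$.
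\end{proof}

\begin{Lm}\label{chain}
Let $R$ be a $G$-bialgebra generated by $V=R(d)$. Let $(V_i)_{i\in I}$ be an increasing family of subobjects of $V$ with union $V$, where $I$ is well-ordered. Then $R$ has a splitting consisting of one $G$-bialgebra generated by $V_i/\sum_{j<i}V_j$ (in degree $d$) for each $i$, and of $G$-bialgebras of initial degree greater than $d$.
\end{Lm}

\begin{proof}
For $|\alpha|=n$ let $F^\alpha\subseteq R(nd)$ be spanned by the products $V_{i_1}\cdots V_{i_n}$ with $e_{i_1}+\dots+e_{i_n}\leq\alpha$. This is a well-ordered algebra filtration. It is a coalgebra filtration because each $V_i$ is $G$-stable and consists of primitive elements.

The algebra $\gr R$ is $I$-graded and is generated by its components $V_i/\sum_{j<i}V_j$ of degree $e_i$. So $K_{e_i}(\gr R)$ is generated by the $i$-th of these. Any other slope requires $|\alpha|\geq2$. Apply \S\ref{degen}.
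\end{proof}

\subsection{} We now treat a module supported on a single group element $g$. It is regarded as a $k[t]$-module, with $t$ acting as $g$. The next lemma replaces the hypothesis of local finiteness.

\begin{Lm}\label{free}
Let $R$ be a $\langle g\rangle$-bialgebra generated by $W=R(d)$. If $W=W_g$ and $W$ is torsion-free over $k[t]$, then $R$ is the free algebra on $W$.
\end{Lm}

\begin{proof}
It suffices to show that the quantum symmetrizer is injective on $W^{\otimes n}$. Let $A=k[t_1,\dots,t_n]$. Since $W$ is a directed union of free $k[t]$-modules, $W^{\otimes n}$ is torsion-free over $A$.

The skew group ring $A\rtimes S_n$ acts on $W^{\otimes n}$, and the braiding in positions $i,i+1$ is the action of $t_i\cdot(i\ i+1)$. So the symmetrizer is the action of an element
\[
\Omega=1+\sum_{\sigma\neq1}m_\sigma\sigma,
\]
where the $m_\sigma$ are monomials of positive degree. Right multiplication by $\Omega$ is an endomorphism of the free left $A$-module $A\rtimes S_n$. Its matrix is the identity modulo $(t_1,\dots,t_n)$, so its determinant $f\in A$ is nonzero. By Cramer's rule, $\Psi\Omega=f$ for some $\Psi\in A\rtimes S_n$. Thus $\Omega w=0$ implies $fw=0$, and so $w=0$.
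\end{proof}

\begin{Lm}\label{point}
Let $V=V_g\in\YD_{\langle g\rangle}$ be placed in degree $d$. Then $\B(V)$ has a splitting consisting of algebras generated by one element of degree $d$, a free algebra generated in degree $d$, and $\langle g\rangle$-bialgebras of initial degree greater than $d$.
\end{Lm}

\begin{proof}
Let $T\subseteq V$ be the $k[t]$-torsion submodule. Every nonzero quotient of $T$ contains an eigenvector of $g$. By transfinite induction, $T$ is the union of a well-ordered chain of $\langle g\rangle$-submodules whose successive quotients have dimension at most one. Append $V$ to this chain. The last quotient $V/T$ is torsion-free, so Lemmas \ref{chain} and \ref{free} apply.
\end{proof}

\subsection{} Condition (A) allows us to separate the points of the support.

\begin{Lm}\label{metric}
Suppose that $G$ satisfies {\rm(A)}. Then there is an ultrametric $\rho$ on $G$, with values in a totally ordered set with least element $0$, such that
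\begin{equation}\label{contract}
\rho(a^{\pm1}ba^{\mp1},b)<\rho(a,b)\qquad\text{whenever }a\neq b.
\end{equation}
\end{Lm}

\begin{proof}
Let $F\subseteq G$ be finite with $|F|\geq2$. The elements of $F$ are not all conjugate in $\langle F\rangle$. Otherwise $\langle F\rangle$ would have weight one, hence be cyclic, and they would all be equal.

Partition $F$ into blocks according to conjugacy in $\langle F\rangle$. Partition each block in the same way, using the subgroup that it generates, and continue until only singletons remain. Count $F$ itself as a block. For $a,b\in F$ let $\rho_F(a,b)+1$ be the size of the smallest block containing $a$ and $b$. Any two blocks are nested or disjoint, so $\rho_F$ is an ultrametric on $F$.

Let $a\neq b$ and $b'=a^{\pm1}ba^{\mp1}$ lie in $F$. If a block contains $a$, $b$ and $b'$, then $b$ and $b'$ lie in the same part of its partition. Descending from $F$, we find that the smallest block containing $a$ and $b$ has a part containing $b$ and $b'$. So $\rho_F(b',b)<\rho_F(a,b)$.

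Choose an ultrafilter on the set of finite subsets of $G$ that contains $\{F\mid a\in F\}$ for every $a\in G$. Let $\rho(a,b)$ be the class of $(\rho_F(a,b))_F$ in the ultrapower of $\N$. Each required property involves finitely many elements and holds for every $F$ containing them, so it holds for $\rho$.
\end{proof}

\begin{Prop}\label{separate}
Suppose that $G$ satisfies {\rm(A)}, and let $V\in\YD_G$ be placed in degree $d$. Then $\B(V)$ has a factorization consisting of the algebras $\B(V_g)$, $g\in G$, and of bialgebras over subgroups of $G$ with initial degree greater than $d$.
\end{Prop}

\begin{proof}
A \emph{ball} will mean a set $Y=\{y\mid\rho(a,y)\leq r\}$, where $r=\rho(a,b)\neq0$ for some $b$. Thus $r$ is the largest distance in $Y$. The \emph{cells} of $Y$ are the classes of the equivalence relation $\rho(y,y')<r$ on $Y$. A ball that meets $Y$ either contains $Y$ or lies in a cell of $Y$. A finite union of points and balls with at least two elements lies in a smallest ball, and does not lie in a single cell of that ball.

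For $X\subseteq G$ put $V_X=\oplus_{x\in X}V_x$, and let $\B_X$ be the subalgebra of $\B(V)$ generated by $V_X$. Let $Y$ be a ball. By \eqref{contract}, each cell $C$ of $Y$ is stable under conjugation by $\langle Y\rangle$. So $V_Y=\oplus_CV_C$ in $\YD_{\langle Y\rangle}$, and $\B_Y=\B(V_Y)$ is a $\langle Y\rangle$-bialgebra multigraded by the set of cells. Fix a total order on the cells of each ball. Proposition \ref{slope} factors $\B_Y$ into the algebras $K_{e_C}(\B_Y)=\B_C$ and the algebras $K_\mu(\B_Y)$ for the remaining slopes $\mu$. The latter have initial degree greater than $d$.

Let $\Sigma$ consist of the elements $g\in G$ and of the pairs $(Y,\mu)$, with $Y$ a ball and $\mu$ one of the remaining slopes. Put $A_g=\B(V_g)$ and $A_{(Y,\mu)}=K_\mu(\B_Y)$. We say that $g$ is \emph{located} at $\{g\}$ and that $(Y,\mu)$ is located at $Y$. We show that the $A_\sigma$, $\sigma\in\Sigma$, form a factorization.

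\emph{The order.} Let $S\subseteq\Sigma$ be finite with $|S|\geq2$, and let $Y$ be the smallest ball containing the locations of its elements. An element of $S$ is either a pair $(Y,\mu)$, and we give it slope $\mu$, or it is located in a cell $C$ of $Y$, and we give it slope $e_C$. These slopes are not all equal.

Taking $|S|=2$, we order any two elements of $\Sigma$ by their slopes. For general $S$, two elements with different slopes are ordered by those slopes, since $Y$ is then the smallest ball containing both locations. Taking $|S|=3$, we see that there are no $3$-cycles. So the order is total.

\emph{Injectivity.} We show by induction on $|S|$ that $\bigotimes_{\sigma\in S}A_\sigma\to\B(V)$ is injective for finite $S$. We may assume $|S|\geq2$. With $Y$ as above, the elements of slope $e_C$ form a proper interval of $S$. By induction the tensor product of their algebras embeds in $\B_C$. The factorization of $\B_Y$ gives the claim.

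\emph{Surjectivity.} Let $X$ be $G$ or a cell, and let $w=v_1\cdots v_n$ with $v_t\in V_{a_t}$ and $a_t\in X$. We show by induction on $n$ that $w$ is a sum of ordered products of elements of algebras $A_\sigma$ located in $X$.

This is clear if the $a_t$ are all equal. Otherwise let $Y\subseteq X$ be the smallest ball containing them, and expand $w$ using the factorization of $\B_Y$. The multidegree of $w$ involves at least two cells. So in each term the factor from any $\B_C$ has length less than $n$. Applying the inductive hypothesis to these factors gives the required expression.
\end{proof}

\begin{Thm}\label{thmA}
If $G$ satisfies {\rm(A)}, then every $G$-bialgebra $R$ has a PBW basis whose generators are homogeneous for the $G$-grading.
\end{Thm}

\begin{proof}
Let $\C$ be the class of bialgebras over subgroups of $G$. Condition (A) passes to subgroups. Applying Lemma \ref{nichols}, Proposition \ref{separate} and Lemma \ref{point} in turn gives the splittings required in Lemma \ref{limit}. The members of type (i) are free or generated by one element, and have $G$-homogeneous PBW generators. All the maps in the splittings preserve the $G$-grading.
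\end{proof}

\begin{Rem}\label{heights}
Let $\chr k=0$. A generator of finite height $h$ in $R_g$ comes from a bialgebra $k[x]/(x^h)$ with $x$ primitive and $gx=qx$, where $kx$ is a $\langle g\rangle$-subquotient of $R_g$. By the $q$-binomial formula, $q$ is a root of unity of order $h$. So all heights are infinite if no $g$ acts on a subquotient of $R_g$ by a root of unity other than $1$.

In particular they are infinite when $G=1$. In that case any field of characteristic zero will do, since algebraic closure was used only to find eigenvectors in Lemma \ref{point}. If $H_0$ is central, then $\gr H$ is commutative \cite[Proposition 1.2]{montgomery}, so the generators can be put in any order.
\end{Rem}

\begin{Rem}\label{S3}
Theorem \ref{thmA} fails for $S_3$. In the algebra of \S\ref{FK}, $S_3$-homogeneous generators of degree one would be multiples of $x,y,z$. Each would have height $2$, so $8$ would divide the dimension $12$.
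\end{Rem}

\subsection{} We turn to finite groups, and no longer ask that the generators be $G$-homogeneous. Call $V$ \emph{basic for $G$} if, for some subgroup $N$ of $G$, it is a simple object of $\YD_N$ whose support generates $N$. Then $V$ is finite dimensional, its support is a conjugacy class of $N$, and $N$ has weight one.

\begin{Prop}\label{simple}
Let $G$ be finite. If $\B(V)$ has a PBW basis for every basic $V$, then every $G$-bialgebra has one. If this holds for every basic $V$ with $\dim\B(V)<\infty$, then every finite dimensional $G$-bialgebra has a PBW basis.
\end{Prop}

\begin{proof}
We use induction on $|G|$. Let $R\neq k$ be a $G$-bialgebra and $d=d(R)$. Every object of $\YD_G$ is the union of its finite dimensional subobjects. Hence $R(d)$ is the union of a well-ordered chain whose nonzero successive quotients are simple.

Apply Lemma \ref{nichols}, then Lemma \ref{chain} to this chain, and then Lemma \ref{nichols} again. This splits $R$ into $G$-bialgebras of larger initial degree and algebras $\B(V)$ with $V$ simple of degree $d$. All of them are finite dimensional if $R$ is. Each such $\B(V)$ has a PBW basis: by hypothesis if the support of $V$ generates $G$, and by induction otherwise. Lemma \ref{limit} applies.
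\end{proof}

\begin{Prop}\label{modp}
Let $P$ be a normal $p$-subgroup of a finite group $N$, and put $Q=N/P$. Suppose that every $Q$-bialgebra over every algebraically closed field of characteristic $p$ has a PBW basis. If $\chr k\in\{0,p\}$ and $V\in\YD_N$ is finite dimensional, then $\B(V)$ has a PBW basis.
\end{Prop}

\begin{proof}
\emph{Characteristic $p$.} We prove the claim for every $N$-bialgebra $R$ generated by $V=R(1)$. The kernel $J$ of $kN\to kQ$ is a nilpotent Hopf ideal. So $L=\oplus_jJ^j/J^{j+1}$ is a graded Hopf algebra with degree zero part $kQ$. Give each $R(n)$ the finite decreasing filtration
\[
F^mR(n)=\sum_{m_1+\dots+m_n=m}(J^{m_1}V)\cdots(J^{m_n}V).
\]
Multiplication is a filtered map. Since $\D(J^j)\subseteq\sum_iJ^i\otimes J^{j-i}$, so is the action $kN\otimes R\to R$.

For $h\in J^m$ and $v\in V_g$, the coaction sends $hv$ to
\[
\sum h_{(1)}gS(h_{(3)})\otimes h_{(2)}v\ \in\ \sum_jJ^j\otimes J^{m-j}V.
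\]
Being multiplicative, the coaction $R\to kN\otimes R$ is therefore filtered. Hence the braiding is filtered, and so is $\D$, because $R$ is generated by primitive elements. It follows that $\gr R$ is a bialgebra in the category of Yetter-Drinfel'd modules over $L$.

Let $E=\gr R\#L$. It is a bigraded bialgebra, with $F^mR(n)/F^{m+1}R(n)$ in degree $(n,m)$ and $J^j/J^{j+1}$ in degree $(0,j)$. Its component of degree $(0,0)$ is $kQ$. Let $\widetilde R$ be the algebra of coinvariants of the projection $E\to kQ$. By \S\ref{radford} it is a $Q$-bialgebra with a $\{1,2\}$-grading, and it contains $\gr R$. Factor it by Proposition \ref{slope}. The last factor is $U=K_{e_2}(\widetilde R)=\widetilde R\cap L$.

We claim that the other factors form a factorization of $\gr R$. Let $x\in K_\mu(\widetilde R)$ have degree $\alpha\neq0$, with $\mu\neq e_2$. The element $\D_{\widetilde R}(x)$ has no component whose right tensor factor has degree $(0,j)$ with $j>0$, since $\alpha-(0,j)$ would be a left degree of slope less than $\mu$. By \eqref{coprod}, $x$ is coinvariant for the projection $E\to L$. That is, $x\in\gr R$.

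So the ordered product $M$ of the $K_\mu(\widetilde R)$ with $\mu\neq e_2$ lies in $\gr R$. Multiplication is injective on $\gr R\otimes U$, takes values in $\widetilde R$, and already maps $M\otimes U$ onto $\widetilde R$. Hence $M=\gr R$, which proves the claim.

Each $K_\mu(\widetilde R)$ is a $Q$-bialgebra, so it has a PBW basis, and the generators are bihomogeneous. Concatenating them gives a PBW basis of $\gr R$, which lifts to $R$.

\emph{Characteristic zero.} Choose a valuation ring $\O$ of $k$ dominating $\mathbb Z_{(p)}$. Its residue field $\kappa$ is algebraically closed of characteristic $p$. Place $V$ in degree one. Let $V_\O$ be the $\O$-span of the $N$-translates of an $N$-homogeneous basis of $V$, and let $R_\O$ be the $\O$-subalgebra of $\B(V)$ that it generates.

Each $R_\O(n)$ is finitely generated and torsion-free, hence free, and an $\O$-basis of it is a $k$-basis of $\B(V)(n)$. The algebra $R_\O$ is $N$-graded and $N$-stable. As it is generated by primitive elements, $\D(R_\O)\subseteq R_\O\otimes_\O R_\O$.

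So $R_\O\otimes_\O\kappa$ is an $N$-bialgebra over $\kappa$ generated in degree one. By the first part it has a PBW basis. Lift the generators to homogeneous elements of $R_\O$. By Nakayama's lemma the monomials of degree $n$ form an $\O$-basis of $R_\O(n)$, hence a $k$-basis of $\B(V)(n)$.
\end{proof}

\begin{Lm}\label{quotients}
The hypothesis of Proposition \ref{modp} holds if $Q$ is cyclic, or if $p=2$ and $Q\simeq S_3$.
\end{Lm}

\begin{proof}
The cyclic case is contained in Theorem \ref{thmA}. For $S_3$ we use Proposition \ref{simple}. Proper subgroups of $S_3$ are cyclic, so only simple modules supported on the transpositions remain. These are induced from simple modules of a centralizer of order $2$. In characteristic $2$ there is only one, and it gives the module of \S\ref{FK}, whose Nichols algebra has a PBW basis.
\end{proof}

\begin{Thm}\label{thmB}
If $G$ satisfies {\rm(B)}, then every $G$-bialgebra has a PBW basis.
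\end{Thm}

\begin{proof}
A basic module lies in $\YD_N$ for a subgroup $N$ of weight one. Its Nichols algebra has a PBW basis by Lemma \ref{quotients} and Proposition \ref{modp}, with $P=O_p(N)$. Apply Proposition \ref{simple}.
\end{proof}

\subsection{} We can now prove the statements of the Introduction.

\begin{proof}[Proof of Main Theorem]
Let $R$ be the diagram of $H$ and let $\pi:H_0\to kG$ be the quotient map. Since $Z$ is central in $\gr H$, it acts on $R$ through the counit. So the action of $H_0$ on $R$ factors through $\pi$.

Compose the coaction of $R$ with $\pi$. As $\pi$ is a surjective Hopf algebra map, the Yetter-Drinfel'd condition over $H_0$ implies the one over $kG$. The braiding $r\otimes s\mapsto\sum r_{(-1)}\cdot s\otimes r_{(0)}$ does not change. Thus $R$ is a $G$-bialgebra. It has a PBW basis by Theorem \ref{thmA} or Theorem \ref{thmB}, and this basis lifts to $H$ by \S\ref{radford}.
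\end{proof}

\begin{proof}[Proof of Corollary]
A group of weight one has cyclic abelianization, so its lower central series is constant from the commutator subgroup on. If it is residually nilpotent, it is therefore cyclic. This shows that (1) implies (A). In case (2), let $P$ be the normal $p$-subgroup and let $N\leq G$ have weight one. Then $N/(N\cap P)$ is nilpotent of weight one, hence cyclic, so (B) holds. In both cases the Main Theorem applies with $Z=k$.

(3) By \S\ref{radford} and Proposition \ref{simple}, it suffices to treat $\B(V)$ for a basic $V\in\YD_N$ with $\dim\B(V)<\infty$. If $N$ is nilpotent, use Theorem \ref{thmA}. Otherwise Theorem \ref{class} applies.

In case (a), let $p$ be the prime dividing $q$. The preimage of $\mathbb F_q$ in $N$ is nilpotent, so its Sylow $p$-subgroup $P$ is normal in $N$. The group $N/P$ is cyclic modulo a central subgroup, hence abelian. Having weight one, it is cyclic.

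In case (b), replace $N$ by its image in $GL(V)$ and push the grading forward; this does not change the braiding. The image consists of signed permutation matrices and is an extension of $S_4$ by a $2$-group. So it has a normal $2$-subgroup with quotient $S_3$.

In both cases Lemma \ref{quotients} and Proposition \ref{modp} give a PBW basis of $\B(V)$.

(4) Let $R$ be the diagram of $H$ and let $X$ be the support of $R(1)$. We claim that each $g\in X$ has finitely many conjugates under each finitely generated subgroup $N$ of $G$.

If not, there are $h_i\in N$ of word length at most $i$ such that the elements $g_i=h_igh_i^{-1}$, $i\geq1$, are distinct. Take $0\neq x\in R(1)_g$ and put $x_i=h_ixh_i^{-1}\in R(1)_{g_i}$. Let $f$ be a linear form on $R$ that vanishes on all homogeneous components except $R(1)_{g_n}$ and has $f(x_n)=1$. If $u$ and $u'$ lie in the subalgebra generated by $x_1,\dots,x_{n-1}$, then
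\[
(\id\otimes f)\D(u+u'x_n)=u'.
\]
By induction, the $2^n$ products $x_1^{\epsilon_1}\cdots x_n^{\epsilon_n}$ with $\epsilon_i\in\{0,1\}$ are linearly independent. They are words of length at most $3n^2$ in $x$, the generators of $N$ and their inverses. So $\gr H$ has infinite Gelfand-Kirillov dimension. By \cite[Lemma 6.5]{KL} so does $H$, a contradiction.

By the claim, a subgroup generated by finitely many elements of $X$ has center of finite index. By Schur's theorem its commutator subgroup is finite, hence trivial, since $G$ is torsion-free. Thus $\langle X\rangle$ is abelian. Since $R(n)$ embeds in $R(1)^{\otimes n}$, the support of $R$ lies in $\langle X\rangle$. Theorem \ref{thmA} and \S\ref{radford} complete the proof.
\end{proof}

\end{document}
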